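\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{On the Tur\'an exponents of 1-subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H'$ be the graph obtained by subdividing every edge of $H$ once. Kang, Kim and Liu conjectured that if $H$ is bipartite and $\ex(n,H)=O(n^{1+\alpha})$, then $\ex(n,H')=O(n^{1+\alpha/2})$. We show that for every rational $\alpha\in[\frac12,1)$ there is a bipartite graph $H$ with
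\[
\ex(n,H)=\Theta(n^{1+\alpha})\qquad\text{and}\qquad \ex(n,H')=\Theta(n^{1+\alpha/2}).
\]
In particular, every rational number in $[\frac54,\frac32)$ is the Tur\'an exponent of a 1-subdivision. We also prove, for an arbitrary connected bipartite graph with sufficiently many apex vertices added, the subdivided form of the Erd\H{o}s--Simonovits reduction theorem that the conjecture predicts. Both results rest on an expansion property of $H'$-free graphs which follows from the bound on $\ex(n,H)$ alone.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in a graph on $n$ vertices with no copy of $H$. The Erd\H{o}s--Stone--Simonovits theorem determines it asymptotically unless $H$ is bipartite. For bipartite $H$ even the order of magnitude is usually unknown. If $\ex(n,H)=\Theta(n^{\gamma})$, we call $\gamma$ the \emph{Tur\'an exponent} of $H$.

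Erd\H{o}s and Simonovits conjectured that every rational number in $[1,2]$ is a Tur\'an exponent. Bukh and Conlon \cite{BC} supplied the lower bounds by a random algebraic construction. The conjecture was recently settled by an AI-generated proof reported in \cite{AB}, and Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{Eight} gave an account of that proof.

The \emph{1-subdivision} $H'$ of $H$ is obtained by placing one new vertex on each edge of $H$. Conlon and Lee \cite{CL} proved that $\ex(n,H')=O(n^{3/2-\delta})$ for some $\delta=\delta(H)>0$. Kang, Kim and Liu proposed the following relation between $H$ and $H'$, and showed that it implies the rational exponents conjecture.

\begin{conjecture}[\cite{KKL}]\label{conj}
If $H$ is bipartite, $\alpha>0$ and $\ex(n,H)=O(n^{1+\alpha})$, then $\ex(n,H')=O(n^{1+\alpha/2})$.
\end{conjecture}

Conjecture~\ref{conj} is still open. The proof in \cite{Eight} avoids it by joining two extra vertices to the branch vertices of a subdivision, so the resulting graphs are in general not 1-subdivisions.

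The conjecture holds for theta graphs with many paths \cite{Conlon,FS}. Conlon, Janzer and Lee \cite{CJL} proved the predicted bound $\ex(n,K_{s,t}')=O(n^{\frac32-\frac1{2s}})$, which is tight for large $t$. For $s=3$, Zhang, Xu and Ge \cite{ZXG} showed that $t=30$ is large enough. Janzer \cite{Janzer} and Jiang and Qiu \cite{JQ} treated longer subdivisions of $K_{s,t}$. The closest work to ours is that of Jiang, Longbrake and Yepremyan \cite{JLY}. They subdivided the graphs of Conlon and Janzer \cite{CJ} and obtained the exponents $1+\frac{rt-1}{2rt+2r}$ for $t\ge2$ and $r\ge 2t+3$. The exponents of 1-subdivisions given by all these results form a nowhere dense set.

We show that the behaviour predicted by Conjecture~\ref{conj} occurs at every rational $\alpha\in[\frac12,1)$.

\begin{theorem}\label{thm:main}
For every rational $\alpha\in[\frac12,1)$ there is a bipartite graph $H$ such that $\ex(n,H)=\Theta(n^{1+\alpha})$ and $\ex(n,H')=\Theta(n^{1+\alpha/2})$.
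\end{theorem}

This fills all the gaps between the exponents $\frac54,\frac43,\frac{11}8,\dots$ of the graphs $K_{s,t}'$.

\begin{corollary}
Every rational number in $[\frac54,\frac32)$ is the Tur\'an exponent of the 1-subdivision of a bipartite graph.
\end{corollary}

Our second result concerns an arbitrary connected bipartite graph $F$. Let $F^{+r}$ be obtained from $F$ by adding $r$ vertices joined to all of one colour class, and $r$ more joined to all of the other. The reduction theorem of Erd\H{o}s and Simonovits \cite{ES} (see also \cite[Theorem 4.1]{KKL}) gives, for real $\sigma\ge1$,
\begin{equation}\label{eq:ES}
\ex(n,F)=O(n^{2-\frac1\sigma})\quad\Longrightarrow\quad \ex(n,F^{+r})=O(n^{2-\frac1{\sigma+r}}).
\end{equation}
We prove the bound that Conjecture~\ref{conj} derives from \eqref{eq:ES}, provided that $r$ is not too small.

\begin{theorem}\label{thm:apex}
Let $F$ be a connected bipartite graph with $\ex(n,F)=O(n^{2-1/\sigma})$, where $\sigma\ge1$. For every integer $r\ge\sigma+2$,
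\[
\ex\big(n,(F^{+r})'\big)=O\big(n^{\frac32-\frac1{2(\sigma+r)}}\big).
\]
\end{theorem}

The difficulty in embedding $H'$ is that counting may produce many choices for a branch vertex, all of which use the same subdividing vertex. Our main new step is to exclude this by applying the bound on $\ex(n,H)$ to small random subsets of the host graph (Lemmas~\ref{lem:expand} and~\ref{lem:middle}).

Section~\ref{sec:pre} collects definitions and known results. We prove Theorem~\ref{thm:main} in Section~\ref{sec:trees} and Theorem~\ref{thm:apex} in Section~\ref{sec:apex}. Section~\ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Rooted trees}

A \emph{rooted tree} is a tree $T$ together with a nonempty proper subset of its vertices, called \emph{roots}. We require every root to be a leaf. If $T$ has $a$ non-roots and $b$ edges, its \emph{density} is $b/a$. It is \emph{balanced} if every set $A$ of non-roots is incident with at least $(b/a)|A|$ edges. The \emph{power} $T^t$ consists of $t$ copies of $T$ which share their roots and are otherwise disjoint. We give $T'$ the same roots as $T$, so that $(T')^t=(T^t)'$.

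\begin{lemma}[Bukh and Conlon \cite{BC}]\label{lem:BC}
Every rational number greater than $1$ is the density of a balanced rooted tree. If $T$ is a balanced rooted tree of density $\rho$, then $\ex(n,T^t)=\Omega(n^{2-1/\rho})$ for all sufficiently large $t$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 4.4]{KKL}}]\label{lem:bal}
If $T$ is balanced of density $\rho\ge1$, then $T'$ is balanced of density $\frac{2\rho}{\rho+1}$.
\end{lemma}

\begin{proof}
The density of $T'$ is $2b/(a+b)$. Let $A$ consist of $y$ non-roots of $T$ and $x$ subdividing vertices. Let $p$ be the number of edges of $T$ whose paths in $T'$ meet $A$. Then $p\ge\rho y$ and $p\ge x$, so $p\ge\frac{2\rho}{\rho+1}y+\frac{\rho-1}{\rho+1}x$. Hence $A$ is incident with at least $p+x\ge\frac{2\rho}{\rho+1}(x+y)$ edges.
\end{proof}

\subsection{Hosts and dense families}

We use the regularization theorem of Erd\H{o}s and Simonovits in the form given by Jiang and Seiver \cite[Proposition 2.7]{JS}. For $0<\beta<1$ there is a constant $K$ with the following property. If $C\ge1$ and $N$ is large, then every graph with $N$ vertices and at least $CN^{1+\beta}$ edges has a subgraph, on $n$ vertices say, with at least $\frac25Cn^{1+\beta}$ edges and with maximum degree at most $K$ times its minimum degree.

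Suppose that $\ex(n,J)$ is not $O(n^{1+\beta})$. Regularizing and passing to bipartite subgraphs, we get a sequence of $J$-free bipartite graphs $G$, where $G$ has $n$ vertices, maximum degree at most $d$ and $\Omega(nd)$ edges, and $d/n^\beta\to\infty$. We call such a sequence a \emph{host}, and we suppress its index.

To avoid passing repeatedly to subsequences, we take all limits along a fixed non-principal ultrafilter. Assertions about $G$ are meant to hold for a set of indices in this ultrafilter. Thus every non-negative quantity is either $o(1)$ or $\Omega(1)$.

An \emph{embedding} of a tree $S$ is an injective homomorphism $\varphi\colon S\to G$. If $S$ has $e$ edges, there are at most $nd^e$ embeddings, and only $O(nd^{e-1})$ homomorphisms fail to be injective. A family $\cF$ of embeddings is \emph{dense} if $|\cF|=\Omega(nd^e)$. In particular, we may speak of dense families of directed paths of a given length.

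The next definition is a qualitative variant of the heavy and light configurations used in \cite{CJL,Janzer,JLY}.

\begin{definition}
Let $\cF$ be a dense family of embeddings of $S$, and let $R\subseteq V(S)$. A vertex $v$ is \emph{pinned by $R$} in $\cF$ if, for $\varphi\in\cF$, the image $\varphi(v)$ is determined by $\varphi|_R$. It is \emph{free over $R$} if it is not pinned by $R$ in any dense subfamily. The family $\cF$ is \emph{free over $R$} if every vertex outside $R$ is free over $R$.
\end{definition}

Being pinned and being free both pass to dense subfamilies. Call $\varphi\in\cF$ \emph{$M$-flexible} if, for every set $Z$ of at most $M$ vertices of $G$, some $\psi\in\cF$ agrees with $\varphi$ on $R$ and maps no vertex outside $R$ into $Z$.

\begin{lemma}\label{lem:basic}
Let $\cF$ be a dense family of embeddings of a tree $S$ with $e$ edges, and let $R\subseteq V(S)$.
\begin{enumerate}
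\item[(a)] In some dense subfamily, every vertex is pinned by $R$ or free over $R$.
\item[(b)] If $\varphi(v)$ takes $O(1)$ values for each value of $\varphi|_R$, then $v$ is not free over $R$.
\item[(c)] If $\cF$ is free over $R$ and $M$ is fixed, then all but $o(nd^e)$ members of $\cF$ are $M$-flexible.
\item[(d)] Let $S_0$ be a subtree with $e_0$ edges. There are a constant $\varepsilon>0$ and a dense family $\cF_0$ of embeddings of $S_0$, each of which extends to at least $\varepsilon d^{e-e_0}$ members of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider the vertices in turn. Whenever one is not free, pass to a dense subfamily in which it is pinned. For (b), keep the most popular value of $\varphi(v)$ for each value of $\varphi|_R$.

In (c), flexibility depends only on $\varphi|_R$, so a set $Z$ witnessing its failure can be chosen as a function of $\varphi|_R$. An inflexible $\varphi$ maps some vertex outside $R$ into this set. If the inflexible members were dense, the same vertex would serve for a dense subfamily, contrary to (b).

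For (d), choose $\varepsilon$ with $|\cF|\ge2\varepsilon nd^e$. The embeddings of $S_0$ with fewer than $\varepsilon d^{e-e_0}$ extensions account for at most half of $\cF$, and no embedding has more than $d^{e-e_0}$ extensions.
\end{proof}

We call the family $\cF_0$ in (d) a \emph{restriction} of $\cF$ to $S_0$. Every dense subfamily of a restriction has a dense preimage in $\cF$.

\section{Subdivisions of powers of trees}\label{sec:trees}

We begin by describing the graphs used in Theorem~\ref{thm:main}.

\begin{definition}
Let $r\ge1$ be an integer. A rooted tree $T$ is an \emph{$r$-tree} if its non-roots can be partitioned into independent sets $X$ and $Y$ such that
\begin{itemize}
\item each vertex of $X$ is adjacent to at least $r$ roots and has degree at most $r+2$;
\item each vertex of $Y$ is adjacent to exactly $r$ roots.
\end{itemize}
For a nonempty connected set $W$ of non-roots, let $T[W]$ be the rooted tree spanned by $W$ and the roots adjacent to it. We call $T$ \emph{$\rho$-sparse} if $e(T[W])\le\rho|W|$ for all such $W$.
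\end{definition}

If $T$ is a $\rho$-sparse $r$-tree, then so is each $T[W]$. A balanced tree of density $\rho$ is $\rho$-sparse, as one sees by applying balancedness to the non-roots outside $W$.

\begin{theorem}\label{thm:trees}
Let $\rho\ge r+1$, let $T$ be a $\rho$-sparse $r$-tree, and let $H=T^t$ for some $t\ge1$. With $\alpha=1-1/\rho$, we have
\[
\ex(n,H)=O(n^{1+\alpha})\qquad\text{and}\qquad\ex(n,H')=O(n^{1+\alpha/2}).
\]
\end{theorem}

We prove the two bounds by the same argument, and the first is an input to the second. For any graph $J$, write $J^{(1)}=J$ and $J^{(2)}=J'$. Throughout this section we work in the following setting.
\begin{quote}
$(\ast)$\quad $H$ is bipartite, $k\in\{1,2\}$, $\rho\ge2$ and $\alpha=1-1/\rho$. The host $G$ is $H^{(k)}$-free and $d^k/n^{\alpha}\to\infty$. If $k=2$, we also assume that $\ex(m,H)\le Cm^{1+\alpha}$ for all $m$.
\end{quote}
Put $h=e(H)$. Two distinct vertices on the same side of $G$ form a \emph{light} pair if they have at most $h$ common neighbours, and a \emph{heavy} pair otherwise. For $k=1$, a \emph{link} is a directed edge of $G$. For $k=2$, a link is a directed path of length $2$ whose ends form a light pair.

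\subsection{Expansion in $H'$-free graphs}

In this subsection $k=2$. The heavy pairs on one side of $G$ form an $H$-free graph, since a copy of $H$ among them could be subdivided greedily. Thus any $j$ vertices on one side span at most $Cj^{1+\alpha}$ heavy pairs. Fix a constant $\mu\ge2$ such that any $j\ge\mu$ vertices on one side span at least $j^2/4$ light pairs. Applying this to neighbourhoods and using convexity, we see that the family of all links is dense.

Call a vertex $z$ \emph{crowded} for a set $A\subseteq V(G)$ if
\[
|N(z)\cap A|\ge\max\{\mu,\ |A|/\sqrt n\}.
\]

\begin{lemma}\label{lem:expand}
There is a constant $C_1$ such that, for every $A\subseteq V(G)$, there are at most $C_1n^{\alpha/2}|A|$ adjacent pairs $(y,z)$ with $y\in A$ and $z$ crowded for $A$.
\end{lemma}

\begin{proof}
Let $B$ be the part of $A$ on one side of $G$. For real $\lambda\ge\mu$, put
\[
Z_\lambda=\{z:\lambda\le|N(z)\cap B|<2\lambda\},
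\]
and suppose that $Z_\lambda\ne\emptyset$. Form $B^*$ by keeping each vertex of $B$ independently with probability $q=1/(4\lambda)$. For $z\in Z_\lambda$, the probability that $N(z)\cap B^*$ consists of exactly one light pair is at least
\[
\frac{\lambda^2}4\,q^2(1-2\lambda q)=\frac1{128}.
\]
The pairs arising in this way form a graph on $B^*$. It is $H$-free, because different pairs come from different vertices $z$, all lying on the other side of $G$. Each pair comes from at most $h$ vertices. Therefore
\[
|Z_\lambda|\le128hC\,\mathbb E|B^*|^{1+\alpha}.
\]
Since $q|B|\ge1/4$, we have $\mathbb E|B^*|^2\le5(q|B|)^2$. Jensen's inequality now gives $|Z_\lambda|=O((|A|/\lambda)^{1+\alpha})$. So there are $O(|A|^{1+\alpha}\lambda^{-\alpha})$ edges between $B$ and $Z_\lambda$. Summing over $\lambda=2^i\max\{\mu,|A|/\sqrt n\}$, $i\ge0$, and over both sides of $G$ proves the lemma.
\end{proof}

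Recall that $n^{\alpha/2}=o(d)$. The next lemma says that if a branch vertex can move, then so can the vertex subdividing its edge to a root.

\begin{lemma}\label{lem:middle}
Let $S$ be a tree containing a path $ymx$, where $x$ is a leaf and $m$ has degree $2$. Let $R\subseteq V(S)$ contain $x$ but neither $m$ nor $y$. If $y$ is free over $R$ in a dense family $\cF$ of embeddings of $S$, then so is $m$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a dense subfamily, $m$ is pinned by $R$ and $y$ is still free. Let $e=e(S)$, and fix $\varepsilon>0$ with $|\cF|\ge3\varepsilon nd^e$. For $\varphi\in\cF$, write $\zeta=\zeta(\varphi)$ for its restriction to $R\setminus\{x\}$.

For each value of $\zeta$, let $L_\zeta$ be the set of vertices $z$ such that $\varphi(x)$ takes at least $\varepsilon d$ values among the $\varphi\in\cF$ with $\zeta(\varphi)=\zeta$ and $\varphi(m)=z$. Since $\zeta$ and $\varphi(x)$ determine $\varphi(m)$, these sets of values are disjoint for different $z$. Hence
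\[
|L_\zeta|\le\frac n{\varepsilon d}.
\]
Let $A_\zeta$ be the set of vertices with at least $\varepsilon d$ neighbours in $L_\zeta$. Counting embeddings by placing $m$ and $x$ last, we see that at most $\varepsilon nd^e$ members of $\cF$ have $\varphi(m)\notin L_\zeta$. Likewise, at most $\varepsilon nd^e$ have $\varphi(m)\in L_\zeta$ and $\varphi(y)\notin A_\zeta$. So $\varphi(y)\in A_\zeta$ on a dense subfamily.

We claim that $|A_\zeta|<\sqrt n$. Otherwise, choose $A\subseteq A_\zeta$ of size $\lceil\sqrt n\rceil$. A vertex that is not crowded for $A$ has fewer than $\mu$ neighbours in $A$, so Lemma~\ref{lem:expand} gives
\[
\varepsilon d|A|\le\mu|L_\zeta|+C_1n^{\alpha/2}|A|.
\]
The second term on the right is $o(d|A|)$. So is the first, because $\alpha\ge\frac12$ implies $d^2/\sqrt n\to\infty$. This contradiction proves the claim.

By the claim and Lemma~\ref{lem:expand}, every nonempty $A\subseteq A_\zeta$ contains a vertex adjacent to at most $C_1n^{\alpha/2}$ vertices $z$ with $|N(z)\cap A|\ge\mu$. Order $A_\zeta$ by repeatedly removing such a vertex. Consider the members of $\cF$ with $\varphi(y)\in A_\zeta$. For all but
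\[
nd^{e-2}\cdot C_1n^{\alpha/2}\cdot d=o(nd^e)
\]
of them, $\varphi(y)$ is one of the last $\mu$ neighbours of $\varphi(m)$ in this order. But $\varphi|_R$ determines both $\zeta$ and $\varphi(m)$. So, on a dense subfamily, $\varphi(y)$ takes at most $\mu$ values for each value of $\varphi|_R$. This contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Finding a free subtree}

From now on $k$ may be $1$ or $2$. To \emph{orient} a tree is to direct all its edges from one colour class to the other. Its subtrees and powers inherit the orientation. Let $\Gamma$ be a family of links, and let $J$ be an oriented tree or a power of one. A \emph{$\Gamma$-embedding} (or \emph{$\Gamma$-copy}) of $J^{(k)}$ is one in which the directed path representing each edge of $J$ belongs to $\Gamma$.

\begin{lemma}\label{lem:count}
If $\Gamma$ is dense and $J$ is an oriented tree with at least one edge, then the $\Gamma$-embeddings of $J^{(k)}$ form a dense family.
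\end{lemma}

\begin{proof}
Let $|\Gamma|\ge3\varepsilon nd^k$. Whenever fewer than $\varepsilon d^k$ of the remaining links start at some vertex, delete them, and do the same for links ending at a vertex. At least $\varepsilon nd^k$ links survive. Embed the edges of $J$ one at a time using these links. At most $kd^{k-1}$ paths of length $k$ from a given vertex pass through another given vertex, so there are $\Omega(d^k)$ choices for each edge after the first.
\end{proof}

For a connected set $U$ of non-roots of a rooted tree $J$, let $S_U$ be the subtree formed by the edges incident with $U$. Put $\partial U=V(S_U)\setminus U$. Every vertex of $\partial U$ is a leaf of $S_U$.

\begin{lemma}\label{lem:local}
Let $J$ be an oriented rooted tree of density at most $\rho$, and let $\Gamma$ be a dense family of links. There is a nonempty connected set $U$ of non-roots such that some dense family of $\Gamma$-embeddings of $S_U^{(k)}$ is free over $\partial U$.
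\end{lemma}

\begin{proof}
Let $J$ have $a$ non-roots, $b$ edges and root set $R$. By Lemmas~\ref{lem:count} and~\ref{lem:basic}(a), there is a dense family $\cE$ of $\Gamma$-embeddings of $J^{(k)}$ in which every vertex is pinned by $R$ or free over $R$. Since $1+\alpha b\ge1+b-a=|R|$, we have $|\cE|/n^{|R|}\to\infty$. So some vertex is free. A subdividing vertex whose two neighbours are pinned takes at most $h$ values for each image of $R$, and is therefore not free. Hence some vertex of $J$ itself is free.

Let $U^*$ be the component containing this vertex in the forest induced by the free vertices of $J^{(k)}$, and put $U=U^*\cap V(J)$. Let $B$ be the set of neighbours of $U^*$ outside $U^*$, and let $S_0$ be the subtree of $J^{(k)}$ on $U^*\cup B$. All vertices of $B$ are pinned by $R$. Suppose that $g$ of them are subdividing vertices, so that $g=0$ if $k=1$. Then $S_U^{(k)}$ is obtained from $S_0$ by adding a leaf at each of these $g$ vertices. The set $\partial U$ consists of these leaves and $B\cap V(J)$.

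Let $\cF$ be a restriction of $\cE$ to $S_U^{(k)}$. We first show that every $v\in U^*$ is free over $\partial U$ in $\cF$. Suppose that $v$ is pinned by $\partial U$ in a dense subfamily $\cF_1$. Let $\cF_0$ be a restriction of $\cF_1$ to $S_0$, each member of which has at least $\varepsilon d^g$ extensions in $\cF_1$.

Fix an image of $B$. It is compatible with at most $d^g$ images of $\partial U$, and in $\cF_1$ each of these determines the image of $v$. Every member of $\cF_0$ with the given image of $B$ extends to at least $\varepsilon d^g$ of these images. So in $\cF_0$ the vertex $v$ takes at most $1/\varepsilon$ values for each image of $B$. The preimage of $\cF_0$ in $\cE$ is dense, and there $B$ is pinned by $R$. By Lemma~\ref{lem:basic}(b), $v$ is not free over $R$ in $\cE$, a contradiction.

The only other vertices of $S_U^{(k)}$ outside $\partial U$ are the $g$ subdividing vertices in $B$. Each lies between a vertex of $U$ and a leaf in $\partial U$, so it is free over $\partial U$ by Lemma~\ref{lem:middle}.
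\end{proof}

\subsection{Attaching powers to leaves}

The set $U$ in Lemma~\ref{lem:local} may omit some non-roots. To restore them, we will let a vertex of one embedding of $S_U^{(k)}$ serve as a root, and then replace that embedding by others. This reuse of a vertex as a root appears, for lengthening paths, in \cite{Janzer,JLY}. We need a version that attaches whole powers of trees.

Let $J$ be a rooted tree with a chosen root $x$. A copy of $(J^N)^{(k)}$ consists of its roots and $N$ disjoint \emph{branches}, one for each copy of $J^{(k)}$. The $N$ paths representing the edges at $x$, directed away from $x$, are its \emph{handles}.

In the next lemma, $S$ is a tree and $c_1,\dots,c_m$ are distinct leaves of $S$. Their neighbours $y_1,\dots,y_m$ lie in $S_0=S-\{c_1,\dots,c_m\}$ and need not be distinct. The path from $y_i$ to $c_i$ in $S^{(k)}$ is denoted by $P_i$. Finally, $J_1,\dots,J_m$ are rooted trees, each with a chosen root, and certain copies of the graphs $(J_i^N)^{(k)}$ are declared \emph{admissible}.

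\begin{lemma}\label{lem:attach}
Let $\cF$ be a dense family of embeddings of $S^{(k)}$. Suppose that for every $i$, every fixed $N$ and every dense $\cP\subseteq\{\varphi(P_i):\varphi\in\cF\}$, there is an admissible copy of $(J_i^N)^{(k)}$ whose handles belong to $\cP$ and whose vertices all lie on paths of $\cP$.

Then, for every fixed $t$, there are $\varphi_1,\dots,\varphi_t\in\cF$ agreeing on $S_0^{(k)}$, and copies $Q_i$ of $(J_i^t)^{(k)}$ for $1\le i\le m$, such that
\begin{enumerate}
\item[(i)] $Q_i$ is obtained from an admissible copy by deleting branches;
\item[(ii)] the handles of $Q_i$ are $\varphi_1(P_i),\dots,\varphi_t(P_i)$;
\item[(iii)] the set $\varphi_1(V(S_0^{(k)}))$ and the sets $V(Q_i)\setminus\{\varphi_1(y_i)\}$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m=0$, take $\varphi_1=\dots=\varphi_t$. Otherwise, let $e=e(S^{(k)})$, let $\kappa$ bound the number of roots of each $J_i$, and put $q=1/(2m^2\kappa)$. Let $N$ be a large constant. Choose $V_1,\dots,V_m\subseteq V(G)$ by putting each vertex in each set independently with probability $q$.

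For each $i$, consider the admissible copies of $(J_i^N)^{(k)}$ in $G[V_i]$. Choose, as a function of $V_i$ alone, a maximal collection $\cC_i$ of them in which no two share a handle. Only $o(nd^k)$ of the paths $\varphi(P_i)$ inside $V_i$ fail to be handles in $\cC_i$, uniformly in $V_i$. Indeed, otherwise the leftover paths for the worst choice of $V_i$ would be dense, and the hypothesis would contradict maximality.

Call $\varphi\in\cF$ \emph{good} if, for every $i$, the path $\varphi(P_i)$ is a handle of some $Q_i(\varphi)\in\cC_i$, and no root of $Q_i(\varphi)$ other than $\varphi(y_i)$ lies in the image of $\varphi$ or in any $V_j$ with $j\ne i$.

For a given $\varphi$, the event that $\varphi(P_i)\subseteq V_i$ for all $i$ has probability $\pi=q^{(k+1)m}$. When it holds, $\varphi$ can fail to be good in three ways.
\begin{itemize}
\item Some $\varphi(P_i)$ is not a handle. This affects $o(nd^e)$ embeddings.
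\item Another root of $Q_i(\varphi)$ lies in the image of $\varphi$. The copy $Q_i(\varphi)$ is determined by $\varphi(P_i)$, and this root is not on $\varphi(P_i)$. So this affects $O(nd^{e-1})$ embeddings.
\item A root of $Q_i(\varphi)$ outside the image of $\varphi$ lies in $V_j$, where $j\ne i$. Condition on all sets except $V_j$ and on $\varphi(P_j)\subseteq V_j$. The root then lies in $V_j$ with probability $q$. So this failure has total probability at most $m^2\kappa q\pi=\pi/2$.
\end{itemize}
Hence some outcome has at least $cnd^e$ good embeddings, where $c>0$ does not depend on $N$.

Group the good embeddings according to their restriction to $S_0^{(k)}$ and the copies $Q_1(\varphi),\dots,Q_m(\varphi)$. At most $d^k/N$ members of $\cC_i$ have their handles starting at a given vertex, so there are at most $nd^e/N^m$ groups. Some group therefore has at least $cN^m$ members. Each of them is specified by choosing one branch in each of the $m$ copies.

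A branch has bounded size, and a vertex lies in at most one branch of each copy. So only $O(N^{m-1})$ choices have two intersecting branches, or a branch meeting a given set of bounded size. For large $N$ we can thus pick $\varphi_1,\dots,\varphi_t$ greedily from this group so that the $mt$ chosen branches avoid each other and the common image of $S_0^{(k)}$. Delete all other branches. Goodness ensures that the roots also satisfy (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}

Let $T$, $r$, $\rho$ and $H=T^t$ be as in the theorem. We take first $k=1$ and then $k=2$, and suppose that $\ex(n,H^{(k)})$ is not $O(n^{1+\alpha/k})$. This gives a host satisfying $(\ast)$. When $k=2$, the bound on $\ex(m,H)$ is supplied by the case $k=1$.

The first step is an embedding in the style of dependent random choice. Similar steps for trees of height two occur in \cite{JJM,JLY,KKL}.

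\begin{lemma}\label{lem:star}
No dense family of embeddings of $K_{1,r+2}^{(k)}$ whose legs are links is free over the set of leaves.
\end{lemma}

\begin{proof}
We first note the following. Let $\cP$ be a dense family of links, and let $J$ be the star whose $r+1$ leaves are roots, oriented away from the roots. Its density is $r+1\le\rho$, and it has only one non-root. By Lemmas~\ref{lem:local} and~\ref{lem:basic}(c),
\begin{equation}\label{eq:star}
\text{$G$ contains a $\cP$-copy of $(J^N)^{(k)}$ for every fixed $N$.}
\end{equation}

Now suppose that the lemma fails, and let $M=|V(H^{(k)})|$. For a vertex $w$ of $G$, define an $(r+2)$-uniform hypergraph $\cH_w$ on the links starting at $w$. Its edges are the sets of legs of the $M$-flexible members of the family that are centred at $w$. By Lemma~\ref{lem:basic}(c), there are $\Omega(n)$ vertices $w$ for which $\cH_w$ has $\Omega(d^{k(r+2)})$ edges. For each such $w$, replace $\cH_w$ by a nonempty subhypergraph of minimum degree $\Omega(d^{k(r+1)})$. Then $\cH_w$ has $\Omega(d^k)$ vertices. Moreover, for $j\le r+1$, each vertex lies in an edge together with each of $\Omega(d^{kj})$ sets of $j$ other vertices.

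Let $X,Y$ be the partition of the non-roots of $T$. Let $A$ consist of $Y$ and the roots adjacent to $X$, and let $S$ be a star with a new centre and leaf set $A$. Let $\cF$ be the family of embeddings of $S^{(k)}$ with the following properties: the centre is mapped to one of the vertices $w$ above, all legs are vertices of $\cH_w$, and for each $v\in X$ the legs ending in $N_T(v)$ lie in a common edge of $\cH_w$.

The set $X\cup A$ induces a subtree of $T$. So, starting from one vertex of $A$, we can order $X$ such that each $N_T(v)$ contains exactly one vertex that has already appeared. Choosing the legs in this order, and discarding non-injective maps, shows that $\cF$ is dense.

Apply Lemma~\ref{lem:attach} to the leaves in $Y$, with every $J_i$ equal to $J$ and all copies admissible. Its hypothesis holds by \eqref{eq:star}. We obtain $t$ copies of each vertex of $Y$, joined to a set of $r$ roots belonging to that vertex. We also obtain one image of each root in $A$. All these vertices and the interiors of their paths are distinct.

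It remains to embed the $t$ copies of each $v\in X$. The required neighbours of the $j$-th copy are the vertices of $\varphi_j(N_T(v))$, and they are leaves of an $M$-flexible embedding of $K_{1,r+2}^{(k)}$. So we can join them to a new centre while avoiding everything embedded so far. This gives a copy of $H^{(k)}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:induct}
Let $J$ be an oriented $\rho$-sparse $r$-tree, and let $\Gamma$ be a dense family of links. For every fixed $\ell$, the host contains a $\Gamma$-copy of $(J^\ell)^{(k)}$.
\end{lemma}

\begin{proof}
We use induction on the number of non-roots. Lemma~\ref{lem:local} gives a set $U$ and a dense family $\cF$ of $\Gamma$-embeddings of $S_U^{(k)}$ that is free over $\partial U$. Let $c_1,\dots,c_m$ be the non-roots of $J$ in $\partial U$, and let $y_i$ be the neighbour of $c_i$ in $U$. We allow $m=0$, which covers the base case.

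The vertices $y_i$ are distinct. Otherwise one of them has at least $r+2$ neighbours in $\partial U$, namely $r$ roots and two of the $c_i$. Take a restriction of $\cF$ to the corresponding copy of $K_{1,r+2}^{(k)}$. It is free over its leaves, since a vertex pinned by them in a dense subfamily would be pinned by $\partial U$ in the preimage. This contradicts Lemma~\ref{lem:star}.

Delete $U$ and all roots from $J$. The components that remain are sets $W_1,\dots,W_m$ with $c_i\in W_i$. Put $J_i=J[W_i]$, and choose a root $x_i$ adjacent to $c_i$. Declare the $\Gamma$-copies of $(J_i^N)^{(k)}$ admissible. Let $M=|V((J^\ell)^{(k)})|$, and let $\cF_1$ be the dense family of $M$-flexible members of $\cF$.

We check the hypothesis of Lemma~\ref{lem:attach} for $S=S_U$ and $\cF_1$. The edges $x_ic_i$ and $y_ic_i$ are both directed towards $c_i$ or both away from it. So a dense family $\cP$ of paths $\varphi(P_i)$ is, after reversal in the second case, a dense subfamily of $\Gamma$. The induction hypothesis for $J_i$ and this subfamily gives the required admissible copy.

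Let $\varphi_1,\dots,\varphi_\ell$ and $Q_1,\dots,Q_m$ be given by Lemma~\ref{lem:attach}. Use $Q_i$ for the $\ell$ copies of $J_i^{(k)}$, so that the root $x_i$ is mapped to $\varphi_1(y_i)$. Map the roots adjacent to $U$ according to $\varphi_1$. By (iii) and the distinctness of the $y_i$, this partial map is injective.

For $j=1,\dots,\ell$ in turn, flexibility gives a member of $\cF$ that agrees with $\varphi_j$ on $\partial U$ and otherwise avoids all vertices used so far. Adding these $\ell$ embeddings completes a $\Gamma$-copy of $(J^\ell)^{(k)}$.
\end{proof}

Apply Lemma~\ref{lem:induct} with $J=T$, $\ell=t$ and $\Gamma$ the family of all links. We obtain a copy of $H^{(k)}$ in $G$. This contradiction proves Theorem~\ref{thm:trees}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\rho=1/(1-\alpha)\ge2$ and $r=\lfloor\rho\rfloor-1$. We construct a balanced $r$-tree $T$ of density $\rho$. If $\rho$ is an integer, take the star with $\rho$ roots, with its centre in $X$.

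Otherwise $1<\rho-r<2$, so $\rho-r=\frac{2\sigma}{\sigma+1}$ for some rational $\sigma>1$. Let $B$ be a balanced rooted tree of density $\sigma$. By Lemma~\ref{lem:bal}, $B'$ is balanced of density $\rho-r$. Form $T$ by attaching $r$ new roots to each non-root of $B'$. This adds $r|A|$ to the number of edges incident with any set $A$ of non-roots, so $T$ is balanced of density $\rho$. It is an $r$-tree, with $X$ the set of subdividing vertices and $Y$ the set of non-roots of $B$.

Let $H=T^t$ with $t$ large. Theorem~\ref{thm:trees} gives both upper bounds. Lemmas~\ref{lem:BC} and~\ref{lem:bal}, applied to $T$ and $T'$, give both lower bounds, since $2-\frac1\rho=1+\alpha$ and $2-\frac{\rho+1}{2\rho}=1+\frac\alpha2$.\qed

\section{Subdivisions of graphs with apex vertices}\label{sec:apex}

In this section we prove Theorem~\ref{thm:apex}. Put $H=F^{+r}$, $\rho=\sigma+r$ and $\alpha=1-1/\rho$. If the theorem fails, then \eqref{eq:ES} gives a host satisfying $(\ast)$ with $k=2$. As in the proof of \eqref{eq:ES} in \cite{ES}, we look for $F$ between two common neighbourhoods. We use Lemma~\ref{lem:expand} to thin them until all subdividing vertices are distinct.

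Let $p=d^2/n$, so that $pn^{1/\rho}\to\infty$. The number of links is $\Omega(nd^2)$ and at most $hn^2$, so $p=O(1)$. For a small constant $\varepsilon>0$, put
\[
s=\varepsilon\min\{p\sqrt n,\ np^r\}.
\]
We may assume that $s\le\sqrt n$. Since $\rho\ge2\sigma+2$, both $p^{\sigma+1}\sqrt n$ and $np^{\sigma+r}$ tend to infinity. Hence
\begin{equation}\label{eq:s}
sp^\sigma\to\infty,\qquad\text{and in particular}\qquad s\to\infty.
\end{equation}

For a tuple $u\in V(G)^j$, let $A(u)$ be the set of vertices joined by links to all entries of $u$. Then $\sum_u|A(u)|\le nd^{2j}$. A \emph{spider} consists of a vertex $x$, a neighbour $z_0$ of $x$, and links $xz_iu_i$ for $1\le i\le r$. With $u=(u_1,\dots,u_r)$, call it \emph{good} if
\[
|A(u)|\ge s\qquad\text{and}\qquad|N(z_i)\cap A(u)|\le\mu+|A(u)|/s\quad\text{for }0\le i\le r.
\]

\begin{lemma}\label{lem:spider}
At most $((r+1)h^r\varepsilon+o(1))nd^{2r+1}$ spiders are not good.
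\end{lemma}

\begin{proof}
Write $u^i$ for $u$ with its $i$-th entry deleted. We discard the following spiders.
\begin{itemize}
\item Those with $|A(u)|<s$. There are at most $n^rsh^rd\le\varepsilon h^rnd^{2r+1}$.
\item For each $i\ge1$, those with $|A(u)|<\varepsilon p|A(u^i)|$. There are at most $n\cdot\varepsilon p\cdot nd^{2r-2}\cdot h^rd=\varepsilon h^rnd^{2r+1}$.
\item Those with $z_0$ crowded for $A(u)$. By Lemma~\ref{lem:expand}, there are at most $C_1n^{\alpha/2}\cdot nd^{2r}\cdot h^r=o(nd^{2r+1})$.
\item For each $i\ge1$, those with $z_i$ crowded for $A(u^i)$. By the same lemma, there are at most $C_1n^{\alpha/2}\cdot nd^{2r-2}\cdot h^{r-1}d^2=o(nd^{2r+1})$.
\end{itemize}
Every remaining spider is good. For $z_0$ this follows from $s\le\sqrt n$. For $z_i$ with $i\ge1$ it follows from $A(u)\subseteq A(u^i)$ and
\[
\frac{|A(u^i)|}{\sqrt n}\le\frac{|A(u)|}{\varepsilon p\sqrt n}\le\frac{|A(u)|}s.\qedhere
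\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $S$ be the tree consisting of a central edge with $r$ leaves at each end. By Lemma~\ref{lem:count}, there are $\Omega(nd^{4r+2})$ embeddings of $S'$ that represent all edges of $S$ by links. Partition $V(G)$ at random into classes indexed by $V(S')$. For some partition, a constant proportion of these embeddings map every vertex into its own class.

Each such embedding consists of two spiders sharing the vertex $z_0$. Denote their centres by $x,y$ and their tuples of leaves by $u,v$. A spider extends to at most $d^{2r+1}$ embeddings in each of these two roles. By Lemma~\ref{lem:spider}, if $\varepsilon$ is small enough, then both spiders are good for all members of a dense family $\cE$ of these embeddings.

Let $\theta=1/(2(r+1)(\mu+1))$. Choose $u^*\in V(G)^r$ with probability proportional to $|A(u^*)|$. If $|A(u^*)|\ge s$, form $A^*$ by keeping each vertex of $A(u^*)$ independently with probability $\theta s/|A(u^*)|$. Otherwise let $A^*=\emptyset$. Independently, choose $v^*$ and $B^*\subseteq A(v^*)$ in the same way.

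Say that the first spider of a member of $\cE$ \emph{survives} if $u=u^*$, $x\in A^*$, and none of $z_0,\dots,z_r$ has a neighbour in $A^*$ other than $x$. The first two conditions hold with probability at least $\theta s/(nd^{2r})$. Given these, the third fails with probability at most $(r+1)(\mu+1)\theta=\frac12$, because the spider is good. Define survival of the second spider in the same way, using $v^*$ and $B^*$. The expected number of members of $\cE$ in which both spiders survive is at least
\[
|\cE|\left(\frac{\theta s}{2nd^{2r}}\right)^2=\Omega(ps^2).
\]
Let $D$ be the bipartite graph formed by the pairs $xy$ of these members. Each pair arises from at most $h^{2r+1}$ members, so $\mathbb E\,e(D)=\Omega(ps^2)$.

We claim that $D$ is $F$-free. For each edge of $D$, take the central path of one surviving member. For each vertex of $D$, take the $r$ paths to $u^*$ or $v^*$ from one surviving member. Vertices with different roles in $S'$ lie in different classes. Two subdividing vertices with the same role cannot coincide either, since such a vertex would have a second neighbour in $A^*$ or $B^*$, contrary to survival. As $F$ is connected, a copy of $F$ in $D$ has its colour classes on opposite sides of $D$. It would therefore give a copy of $H'$ in $G$, which proves the claim.

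Finally, $\mathbb E(|A^*|+|B^*|)^2=O(s^2)$. The bound on $\ex(n,F)$ and Jensen's inequality give $\mathbb E\,e(D)=O(s^{2-1/\sigma})$. Thus $ps^{1/\sigma}=O(1)$, contradicting \eqref{eq:s}.
\end{proof}

\section{Conclusion and remarks}\label{sec:end}

We have verified Conjecture~\ref{conj}, with matching lower bounds, for a graph of each rational Tur\'an exponent in $[\frac32,2)$. Theorem~\ref{thm:apex} verifies it also for every $F^{+r}$ with $r\ge\sigma+2$ for which the exponent in \eqref{eq:ES} is best possible.

We have not proved the conjecture in general. The restriction $\alpha\ge\frac12$ is needed in Lemma~\ref{lem:middle}, where we use $n/d=o(d\sqrt n)$. It remains to decide whether every rational number in $(1,\frac54)$ is the Tur\'an exponent of a 1-subdivision. Our lower bounds come from \cite{BC} and require large powers, so we make no progress on the question from \cite{CJL,ZXG} of how small the power can be.

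\end{document}
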